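# GAUSSIAN LAW OF LEVEL NUMBER FLUCTUATIONS AT THE METAL–INSULATOR TRANSITION

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Anderson model whose disorder contains a Lorentzian part, the number of levels in a narrow energy window is proved to have Gaussian fluctuations as soon as the window holds many levels. The error bound is uniform in the system size and across the critical point, so the thermodynamic limit may be taken first. The scaling function of the variance therefore fixes the whole distribution on the scale $\langle N\rangle^{1/2}$. The variance per level is also shown to be self-averaging.

&nbsp;

The spectrum of a disordered system changes its statistics at the metal–insulator transition (MIT). Levels are rigid in the metal and uncorrelated in the insulator, and a third, size-independent statistics appears at the critical point [1,2]. Its long-range part is usually described by the ratio
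$$F=\langle\delta N^2\rangle/\langle N\rangle ,$$
where $N$ is the number of levels in a window of width $E$. Zharekeshev and Kramer [3] found numerically that $F$ obeys one-parameter scaling and tends to a constant $\kappa\approx0.3$ at the MIT in three dimensions. This constant was later related to the multifractality of the eigenstates [4,5]. A natural question is whether $F$ is the only parameter needed to describe the fluctuations of $N$.

Numerical data at the MIT are well fitted by a Gaussian [6]. A Gaussian law has been proved for Wigner–Dyson statistics [7] and for shrinking windows in the localized regime [8]. It is also known for certain statistics on a fixed energy scale [9]. The proofs in the localized regime cut the sample into nearly independent blocks, and no such decomposition is available at the mobility edge. To our knowledge there is no result in the limit that defines $\kappa$, where $L\to\infty$ first and $\langle N\rangle\to\infty$ afterwards. The second moment cannot exclude, for example, a mixture of Gaussians whose width varies from sample to sample. We prove the Gaussian law in this limit without any assumption about the eigenstates.

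We consider the Hamiltonian on $n=L^d$ sites
$$H=H_0+\sum_x (u_x+v_x)\,a_x^{+}a_x .\tag{1}$$
Here $H_0$ is any fixed Hermitian matrix, for instance nearest-neighbor hopping with any boundary conditions. All the variables $u_x,v_x$ are independent. The $u_x$ lie in $[-W/2,W/2]$, and the $v_x$ are Lorentzian with half-width $\gamma>0$. For small $\gamma$ this is a perturbation of the model of [3]. For $W=0$ it is the Lloyd model [10], whose three-dimensional MIT has numerically the same exponent as that of box disorder [11].

Let ${\cal N}(E')$ be the number of levels below $E'$. Choose energies $E_0,\dots,E_p$ in an interval of width $E$, and real $c_j$ with $\sum c_j=0$ and $\sum|c_j|\le2$. Put
$$X=\sum_j c_j\,[{\cal N}(E_j)-\langle{\cal N}(E_j)\rangle],\qquad \varepsilon=4E/\gamma,\qquad M=n\varepsilon .$$
The choice $c=(-1,1)$ gives $X=\delta N$. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $\|Z\|_2=\langle|Z|^2\rangle^{1/2}$. The distance $d(X,X')$ is the supremum of $|\langle h(X)\rangle-\langle h(X')\rangle|$ over functions $h$ with Lipschitz constant 1. The symbol $\xi$ denotes a standard Gaussian variable.

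**Theorem.** *Let $\varepsilon\le1$ and $M\ge1$. Then $\langle X^2\rangle\lesssim M$, and*
$$d\Big(\frac{X}{\sqrt M},\ \xi\sqrt{\frac{\langle X^2\rangle}{M}}\Big)\lesssim \Big(1+\frac W\gamma\Big)M^{-1/32}+\sqrt\varepsilon .\tag{2}$$
*For $W=0$ the term $\sqrt\varepsilon$ is absent.*

The parameter $M$ is comparable to the mean level number. Indeed, averaging over $v_x$ broadens each level of $H_0+u$ into a Lorentzian [10]. If $R$ bounds the distance from these levels to the points of the window, then
$$\frac{\gamma^2}{4\pi(R^2+\gamma^2)}\le\frac{\langle N\rangle}{M}\le\frac1{4\pi}.\tag{3}$$
Thus the size $L$ enters (2) only through $\langle N\rangle$.

In order to prove the theorem we first express the level number through random phases. A Lorentzian variable of half-width $g$ can be written as $-ig(1+D_x)/(1-D_x)$, with $D_x$ uniform on the unit circle. For $W=0$ take $g=\gamma$ and $H_1=H_0$. For $W>0$ split $v_x$ into two independent Lorentzians of half-width $g=\gamma/2$, with phases $D_x$ and $D'_x$. In that case let $H_1$ consist of $H_0$, $u$ and the $D'$ part. With $D={\rm diag}(D_x)$,
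$$(1-D)(H-E_j)=(1-DS_j)(H_1-E_j-ig),\qquad S_j=\frac{H_1-E_j+ig}{H_1-E_j-ig}.\tag{4}$$
The matrices $S_j$ are unitary, and $\|S_j-S_k\|\le2E/g\le\varepsilon$.

Take the principal ${\rm Tr}\ln$ of each factor in (4). The resulting identity holds for $|D_x|<1$, since both sides are analytic and agree at $D=0$. As $|D_x|\to1$, ${\rm Im\,Tr}\ln(H-E_j)$ tends to $-\pi{\cal N}(E_j)$. With the abbreviation $\{Q\}=\sum_jc_jQ(S_j)$ we obtain
$$X=\frac1\pi{\rm Im}\,\Phi+Y-\langle Y\rangle,\qquad \Phi(D)=-\{{\rm Tr}\ln(1-DS)\}=\sum_{t\ge1}\Phi_t .\tag{5}$$
Here $\Phi_t=\{{\rm Tr}(DS)^t\}/t$ and $Y=-\pi^{-1}\sum_jc_j\,{\rm Im\,Tr}\ln(H_1-E_j-ig)$.

For $W=0$ the quantity $Y$ is not random. For $W>0$, changing one diagonal entry of $H_1$ changes its resolvent by a rank-one matrix of norm at most $2/g$. It therefore changes $Y$ by at most $\varepsilon$. The Efron–Stein inequality [12] bounds a variance by half the sum of the mean squared changes caused by resampling one variable. It gives
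$${\rm Var}\,Y\le M\varepsilon.\tag{6}$$
Until stated otherwise, $u$ is held fixed. All bounds will be uniform in $u$.

Next we need estimates for a damped Green function. Let $T$ be independent of $D$ with $\|T\|\le1-\delta$, and let $G=(1-DT)^{-1}$. The identity $G+G^*-1=G^*(1-T^*T)G$ and its counterpart with $G$ and $G^*$ interchanged give
$$|Ge_x|^2,\ |G^*e_x|^2\le(2\,{\rm Re}\,G_{xx}-1)/\delta,\qquad\langle G_{xx}\rangle=1,\tag{7}$$
where $e_x$ is the unit vector at site $x$. Since $dG=GD\,dT\,G$, it follows that
$$|d\ln G_{xx}|\le2\|dT\|/\delta.\tag{8}$$
By Cramer's rule, $\ln G_{xx}$ is the difference between $-{\rm Tr}\ln(1-DT)$ and its value at $D_x=0$.

Take two such matrices $T,T'$ and put $\varphi={\rm Tr}\ln(1-DT')-{\rm Tr}\ln(1-DT)$. Let $\varphi_t$ be its part of degree $t$ in $D$. The derivative $D_x\partial_x\varphi=G_{xx}-G'_{xx}$ has zero average over $D_x$. Parseval's identity, the resolvent identity, (7) and (8) give
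$$\sum_tt\|\varphi_t\|_2^2=\sum_x\big\langle\overline{(G_{xx}-G'_{xx})}\,(\ln G_{xx}-\ln G'_{xx})\big\rangle\le\frac{2n\|T-T'\|^2}{\delta^2}.$$
Apply this with $r=1-1/(2\tau)$, first to the pair $rS_j,\,r^2S_j$ and then to the pair $rS_j,\,rS_0$. For $\tau\le t<2\tau$ both $r^t$ and $r^t-r^{2t}$ exceed $1/6$. Hence
$$\sum_{\tau\le t<2\tau}\|{\rm Tr}(DS_j)^t\|_2^2\lesssim n\tau,\qquad\sum_{\tau\le t<2\tau}\|\Phi_t\|_2^2\lesssim n\min(\varepsilon^2\tau,1/\tau).\tag{9}$$
Summing over $\tau=1,2,4,\dots$ gives $\|\Phi\|_2^2\lesssim M$. Together with (6) this proves $\langle X^2\rangle\lesssim M$.

According to (9), the fluctuations come from times $t\sim1/\varepsilon$, and we now remove the other times. Put $K=M^{1/16}$. We may assume $K\ge2$, since otherwise (2) follows from the variance bound. Define
$$r_0=\max(0,1-K\varepsilon),\qquad r_1=1-\varepsilon/K,\qquad\tilde\Phi=\Phi(r_1D)-\Phi(r_0D),\qquad\tilde X=\frac1\pi{\rm Im}\,\tilde\Phi .$$
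The term $\Phi_t$ enters $\Phi-\tilde\Phi$ with the factor $1-r_1^t+r_0^t\le\min(1,t\varepsilon/K)+e^{-K\varepsilon t}$. So (9) gives
$$\|\Phi-\tilde\Phi\|_2^2\lesssim M/K,\qquad\|\tilde\Phi\|_2^2\lesssim M.\tag{10}$$

From now on $U=DS_j$ and $G=G(r)=(1-rU)^{-1}$, with $r_0\le r\le r_1$. Let $\tilde\Phi^x$ be the value of $\tilde\Phi$ at $D_x=0$, and introduce
$$A_x=\int_{r_0}^{r_1}\!dr\,\{(UG)_{xx}\},\qquad\ell_x=\{\ln G_{xx}(r_1)-\ln G_{xx}(r_0)\},\qquad\Gamma=\sum_x\bar A_x\ell_x .\tag{11}$$
Then $\tilde\Phi=\sum_xA_x$ and $\tilde\Phi-\tilde\Phi^x=\ell_x$. Both $A_x$ and $\ell_x$ are analytic in $D_x$ and vanish at $D_x=0$. Consequently $A_x$ and $A_x\ell_x$ have zero average over $D_x$.

Let $\omega_x$ be the value of $|G_{xx}|$ at $j=0$ and $r=1-\varepsilon$. By (8), for all $j$ and $r$,
$$\frac{\omega_x}{e^2K^2}\le|G_{xx}|\le e^2K^2\omega_x,\qquad|\ell_x|\le8\ln K.\tag{12}$$
The identity $U_jG_j-U_0G_0=G_j(U_j-U_0)G_0$ and (7) give
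$$|A_x|\le\int_{r_0}^{r_1}\frac{\varepsilon\,dr}{1-r}\sum_j|c_j|\,{\rm Re}\,(G_{j,xx}+G_{0,xx}).$$
The first bound in (9) gives $\|{\rm Tr}\,G-n\|_2^2\lesssim n/(1-r)\le n^2$. Therefore
$$|A_x|\lesssim\varepsilon\,\omega_xK^2\ln K,\qquad\Big\|\sum_x|A_x|\Big\|_2\lesssim M\ln K.\tag{13}$$

The quantity $\Gamma$ plays the role of a variance evaluated in one sample. For a function $f$ with Lipschitz derivative, put $\tilde X^x={\rm Im}\,\tilde\Phi^x/\pi$ and write
$$\langle\tilde Xf(\tilde X)\rangle=\frac1\pi\sum_x\big\langle{\rm Im}A_x\,[f(\tilde X)-f(\tilde X^x)]\big\rangle .$$
Expand the bracket to first order around $\tilde X^x$, and use $2\,{\rm Im}A_x\,{\rm Im}\,\ell_x={\rm Re}(\bar A_x\ell_x-A_x\ell_x)$. The term $A_x\ell_xf'(\tilde X^x)$ averages to zero. In the other term replace $f'(\tilde X^x)$ by $f'(\tilde X)$. By (12) and (13),
$$\Big|\langle\tilde Xf(\tilde X)\rangle-\frac1{2\pi^2}\langle{\rm Re}\,\Gamma\,f'(\tilde X)\rangle\Big|\lesssim M\ln^3\!K\,\sup|f''| .\tag{14}$$
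In particular $\langle\tilde X^2\rangle=\langle{\rm Re}\,\Gamma\rangle/2\pi^2$. As usual in Stein's method [13,14], the problem is reduced to showing that $\Gamma$ is nearly constant. A bound that simply adds up the effects of the $n$ sites would grow with $L$. We use analyticity instead.

Consider independent uniform phases $z_1,\dots,z_m$ and a function $Z$ of them. Following [15], write $Z-\langle Z\rangle=Z_++Z_-$. The part $Z_+$ collects the Fourier monomials whose last nonzero exponent is positive. We call $Z$ *forward* if $Z=Z_+$. Note that $\overline{Z_-}$ is forward.

**Lemma.** *Let $\Psi$ and $\Xi$ be bounded analytic square matrix functions in the polydisc $|z_w|<1$, with $\Psi$ unitary almost everywhere on the torus. Suppose that for each $w$, and almost all values of the other phases, there is a hyperplane on which $\Psi$ does not depend on $z_w$. Then every square-integrable forward $Z$ satisfies*
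$$|\langle Z\,{\rm Tr}\,\Psi^*\Xi\rangle|\le2\|Z\|_2\,\langle{\rm Tr}\,\Xi^*\Xi\rangle^{1/2}.\tag{15}$$

The constant does not depend on $m$ or on the matrix size. The lemma was suggested by the revealment inequality for decision trees [16] and by the limits on quantum algorithms that use $D$ but not $D^{-1}$ [17]. Its proof compares $\Psi$ with its own determinant.

*Proof.* Write $Z=\sum_w\Delta_w$, where $\Delta_w$ depends only on $z_1,\dots,z_w$ and contains only positive powers of $z_w$. Let $P_w$ retain the nonnegative powers of $z_w$. Put $\chi_w=P_w(\bar\Delta_w\Psi)$ and $\chi=\sum_w\chi_w$. Since $\Xi$ is analytic, $\langle Z\,{\rm Tr}\,\Psi^*\Xi\rangle=\langle{\rm Tr}\,\chi^*\Xi\rangle$. By the Cauchy–Schwarz inequality it suffices to show $\langle{\rm Tr}\,\chi^*\chi\rangle\le4\|Z\|_2^2$.

Fix all phases except $z_w$. Unitarity and the hyperplane condition give
$$\Psi=\Psi_0\,(1-\Pi+\beta\,\Pi).$$
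The unitary $\Psi_0$ and the rank-one projector $\Pi$ do not depend on $z_w$. The scalar $\beta=\det\Psi/\det\Psi_0$ is analytic in $z_w$ and has modulus one on the circle. Put $\Theta=\det\Psi$ and $y_w=\bar\beta P_w(\bar\Delta_w\beta)$. Because $P_w\bar\Delta_w=0$,
$$\chi_w=y_w\Psi\Pi,\qquad P_w(\bar\Delta_w\Theta)=y_w\Theta,\qquad{\rm Tr}\,\chi_w^*\Psi=\bar y_w .$$
The average of $y_w$ over $z_w$ equals that of $\bar\Delta_w$, which is zero.

For $w\le v$ the matrix $\chi_w$ contains only nonnegative powers of $z_v$. We may therefore drop $P_v$ in the scalar product:
$$\langle{\rm Tr}\,\chi_w^*\chi_v\rangle=\langle\bar\Delta_v{\rm Tr}\,\chi_w^*\Psi\rangle=\langle\bar y_w\bar\Delta_v\rangle .$$
The same computation for the scalar function $\Theta$ gives $\langle\bar y_wy_v\rangle=\langle\bar y_w\bar\Delta_v\rangle$. For $v<w$ we have $\langle\bar y_w\bar\Delta_v\rangle=0$, by averaging over $z_w$. With $y=\sum_wy_w$, summation gives
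$$\langle{\rm Tr}\,\chi^*\chi\rangle=\|y\|_2^2=2\,{\rm Re}\langle\bar y\bar Z\rangle-\sum_w\|y_w\|_2^2\le2\|y\|_2\|Z\|_2 .$$
Hence $\|y\|_2\le2\|Z\|_2$. ∎

We apply the lemma to all the phases $D_x$ and, if $W>0$, $D'_x$, with
$$\Psi=(U-r)(1-rU)^{-1},\qquad\Xi=G\ell,\qquad\ell={\rm diag}(\ell_x).$$
For $|D'_x|<1$ the matrix $H_1$ has negative imaginary part, so $S_j$ is an analytic contraction. Thus $\Psi$ and $\Xi$ are bounded and analytic, and $\Psi$ is unitary on the torus.

The hyperplane condition also holds. The matrix $U$ is independent of $D_w$ on the hyperplane $S_j^{-1}e_w^\perp$, and of $D'_w$ on $(H_1-E_j-ig)e_w^\perp$. If $U$ is constant on a hyperplane ${\cal K}$, then $\Psi$ is constant on $(1-rU){\cal K}$.

On the torus $\Psi^*G=(UG)^*$. Consequently
$$\Gamma=\int_{r_0}^{r_1}dr\,\{{\rm Tr}\,\Psi^*G\ell\}.$$
By (7) and (12), $\langle{\rm Tr}\,\Xi^*\Xi\rangle\lesssim n\ln^2\!K/(1-r)$. Take $Z=\overline{\Gamma_-}$ in (15), so that $\langle Z\Gamma\rangle=\|\Gamma_-\|_2^2$, and integrate over $r$. This gives
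$$\|\Gamma_-\|_2\lesssim\sqrt{KM}\,\ln K .\tag{16}$$

To control $\Gamma_+$ we show that $\Gamma$ is almost real. First we bound its response to a change of one phase $D_w$. The matrices $G$ and $UG$ then change by rank-one matrices of norm at most $2/(1-r)$. The moduli of the diagonal entries of a rank-one matrix sum to at most its norm. Hence
$$\sum_x|\delta A_x|\lesssim\ln K,\qquad\sum_x|\delta G_{xx}|\le2K/\varepsilon .$$
For each $x$, let unprimed symbols refer to whichever of the two configurations has the smaller $\omega_x$, and write
$$\bar A_x\ell_x-\bar A'_x\ell'_x=\bar A_x(\ell_x-\ell'_x)+(\bar A_x-\bar A'_x)\ell'_x .$$
For $a,b$ in the right half-plane, $|\ln a-\ln b|\le3|a-b|/\min(|a|,|b|)$. By (12), each logarithm in $\ell_x$ therefore changes by $\lesssim K^2|\delta G_{xx}|/\omega_x$. The factor $\omega_x$ cancels against that in (13), and summation over $x$ gives
$$|\delta\Gamma|\lesssim K^5\ln K .\tag{17}$$

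Now let $J={\rm Im}\,\Gamma$, and let $J^x$ be its value at $D_x=1$. Since $\bar A_x$ has zero average over $D_x$,
$$\langle|\tilde\Phi|^2J\rangle=\sum_x\langle\bar A_x(\tilde\Phi J-\tilde\Phi^xJ^x)\rangle=\langle\Gamma J\rangle+\sum_x\langle\bar A_x\tilde\Phi^x(J-J^x)\rangle .$$
The left side is real, and ${\rm Im}\langle\Gamma J\rangle=\|J\|_2^2$. We bound the last sum using $|\tilde\Phi^x|\le|\tilde\Phi|+8\ln K$, (10), (13) and (17). The result is
$$\|J\|_2^2\lesssim K^6M^{3/2}.$$
The forward part of $2iJ$ is $\Gamma_+-\overline{\Gamma_-}$, so $\|\Gamma_+\|_2\le\|\Gamma_-\|_2+2\|J\|_2$. Together with (16), the variance at fixed $u$ satisfies
$${\rm Var}_u\,\Gamma\lesssim K^6M^{3/2}.\tag{18}$$

It remains to average over $u$ when $W>0$. The quantity $\Gamma$ depends on $u_x$ and $D'_x$ only through the potential $B_x$ that they produce in $H_1$. At fixed $u$, this potential is Lorentzian with center $u_x$ and half-width $g$. Replacing $u_x$ by $\hat u_x$ multiplies its density by $1+\zeta_x$, where direct integration gives
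$$\langle\zeta_x\rangle=0,\qquad\langle\zeta_x^2\rangle=(u_x-\hat u_x)^2/2g^2\le2W^2/\gamma^2 .$$
The mean $\langle\Gamma\rangle_u$ then changes by $\langle\zeta_x\Gamma_x\rangle$, where $\Gamma_x$ is the conditional mean of $\Gamma-\langle\Gamma\rangle_u$ given $B_x$. The $\Gamma_x$ are orthogonal projections of $\Gamma$, so $\sum_x\|\Gamma_x\|_2^2\le{\rm Var}_u\Gamma$. The Efron–Stein inequality in the variables $u_x$ now gives, for the full average,
$$\|\Gamma-\langle\Gamma\rangle\|_2\lesssim qK^3M^{3/4},\qquad q=1+W/\gamma .\tag{19}$$

We can now finish the proof. Let $\sigma^2=\langle\tilde X^2\rangle>0$ and let $h$ have Lipschitz constant 1. The equation
$$\sigma^2f'(s)-sf(s)=h(s)-\langle h(\sigma\xi)\rangle$$
has a solution with $|f'|\le1/\sigma$ and $|f''|\le2/\sigma^2$ ([13], Lemma 2.4, rescaled). Inserting it into (14), averaged over $u$, and using (19), we find
$$d(\tilde X,\sigma\xi)\lesssim qK^3M^{3/4}/\sigma+M\ln^3\!K/\sigma^2 .$$
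We use this when $\sigma\ge K^{3/2}M^{3/8}=M^{15/32}$. Otherwise we use the trivial bound $d\le2\sigma$. In both cases $d(\tilde X,\sigma\xi)\lesssim qM^{15/32}$.

By (6) and (10), $\|X-\tilde X\|_2\lesssim M^{15/32}+\sqrt{M\varepsilon}$, and the second term is absent for $W=0$. The same quantity bounds $|\,\|X\|_2-\sigma|$. Division by $\sqrt M$ proves (2). ∎

Let us turn to the consequences for the critical region. For bounded hopping and a window in a bounded energy range, (2) and (3) give
$$d\Big(\frac{\delta N}{\sqrt{\langle N\rangle}},\ \sqrt F\,\xi\Big)\le C'\big(\langle N\rangle^{-1/32}+\sqrt E\,\big).\tag{20}$$
The constant $C'$ is uniform in $L$, in the boundary conditions, and in $W$ and $\gamma$ over any compact range with $\gamma>0$. At fixed $\langle N\rangle$ the width $E$ vanishes as $L\to\infty$, and only $\langle N\rangle^{-1/32}$ remains. Any scaling law obeyed by $F$, such as that of [3], is therefore a scaling law for the whole limiting distribution of $\delta N/\langle N\rangle^{1/2}$.

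Suppose in particular that at the MIT the variance is $(\kappa+o(1))$ times the mean level number, with $\kappa>0$. Suppose also that this holds for every subwindow occupying a fixed fraction of the given one. These variances determine all covariances, and (2) applies to every linear combination of counts. The deviation of the unfolded level staircase from its mean, divided by $\langle N\rangle^{1/2}$, then converges in finite-dimensional distributions to a Brownian motion with variance $\kappa$ per unit length.

The $k$-th level above a given energy lies in a window starting at that energy exactly when the window contains at least $k$ levels. Its unfolded position is therefore asymptotically Gaussian, with mean $k$ and variance $\kappa k$.

The proof also shows that the variance can be read off from one realization. From (19) and the bound on $\|X-\tilde X\|_2$,
$$\frac1M\Big\|\frac{{\rm Re}\,\Gamma}{2\pi^2}-\langle X^2\rangle\Big\|_2\lesssim qM^{-1/32}+\sqrt\varepsilon,\tag{21}$$
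where $\Gamma$ is the explicit expression (11) in diagonal Green functions.

Finally, the argument applies to the eigenphases of $DS$ for any fixed unitary $S$. The number of eigenphases in an arc $[\alpha_0,\alpha_1)$ differs from its mean by ${\rm Im}\,\Phi/\pi$, with $S_j=e^{-i\alpha_j}S$ and $c=(1,-1)$. Hence (2) holds with $W=0$ and $\varepsilon=\alpha_1-\alpha_0$. This includes the Chalker–Coddington network [18] at its critical point.

In conclusion, level number fluctuations in the model (1) are Gaussian on the scale $\langle N\rangle^{1/2}$ in the metal, in the insulator and at the MIT. The error is uniform in the system size, and the width of the Gaussian is self-averaging. We have not derived the linear law at the MIT or the values of $\kappa$ and $\nu$, which remain numerical input. Where $F\to0$, as in the metal, the theorem states only that $\delta N=o(\langle N\rangle^{1/2})$. It does not describe the far tails, such as the probability of an empty window, and the exponent $1/32$ is not expected to be sharp. The Lorentzian part may be arbitrarily weak, but pure box disorder is not covered.
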